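# Dust with pressure can cancel any vacuum energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luongo and Muccino proposed that dust with pressure cancels the vacuum energy and leaves a small negative pressure that accelerates the universe. In their model the cancellation is an assumed equality between two constants. We derive it instead from a local, generally covariant action. The fluid keeps a vanishing sound speed and Einstein's equations keep their form, but the expansion responds only to the enthalpy $\rho+P$. The action contains a coupling $Z\geq0$. For $Z=0$, every flat Friedmann solution obeys a closed-form expansion law that contains neither the vacuum energy nor an integration constant replacing it. The same law holds before and after a phase transition of any strength. For an explicit potential it is exactly the $\Lambda$CDM law in the absence of radiation. With radiation, the Hubble rate stays within $0.42\%$ of $\Lambda$CDM at all redshifts. For every $Z>0$, a de Sitter state independent of the vacuum energy is a global attractor, and the radiation and matter eras are attractors too. The final Hubble rate remains an input, and the fluid violates the null energy condition during transitions.

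## I. INTRODUCTION

The $\Lambda$CDM model requires the bare cosmological constant, the zero-point energies and the offsets left by phase transitions to add up to almost nothing [1]. Luongo and Muccino [2] suggested that the pressure of matter performs this cancellation. They used a scalar field constrained by a Lagrange multiplier, which describes a fluid with pressure and zero sound speed [3,4]. They recovered the $\Lambda$CDM expansion by *assuming* that a constant in the dark matter (DM) Lagrangian equals the vacuum energy left after the transition. With their numbers, the equality must hold to one part in $10^{55}$. Later works keep this condition [5], convert vacuum energy into particles [6], or take the cancellation as given [7].

Dynamical cancellation has been studied in other settings. Self-tuning scalar fields [8–10] screen a large vacuum energy, but often screen matter as well [11]. In Ref. [10], for instance, a matter era requires slow-roll initial data, and a gradient instability appears in the future. Higher-derivative gravity can also relax the vacuum energy [12]. The work closest in aim is that of Brax and Valageas [13]. They obtain the radiation era as a local attractor and follow transitions numerically, changing the parameters of the Lagrangian between eras. Sequestering [14] and its recent projectable version [15] remove a constant vacuum energy exactly, but a jump still gravitates on at least one side of a transition. Gravitational aether [16] makes enthalpy the source of the expansion by modifying the field equations. As a result, radiation gravitates $4/3$ times too strongly.

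In this work we turn the equality assumed in Ref. [2] into an equation of motion. To our knowledge, no earlier action combines the following properties:

- it cancels the vacuum energy on both sides of a transition of arbitrary strength;
- it needs no choice of a basin of attraction;
- it reproduces the radiation, matter and accelerated eras with a proved uniform error;
- it adds no local degree of freedom to general relativity with dust.

In Sec. II we introduce the action, and in Sec. III we derive its enthalpy balance. Sec. IV treats perturbations. In Sec. V we prove the cancellation, and in Sec. VI we compare the expansion history with $\Lambda$CDM. Secs. VII and VIII collect predictions and limitations.

## II. THE EFFECTIVE REPRESENTATION OF DUST WITH A SELF-ADJUSTING PRESSURE

We set $8\pi G=c=1$, use the signature $(+,-,-,-)$ and write $X=\frac12\nabla_\alpha\varphi\nabla^\alpha\varphi$. All matter other than the dark fluid is called visible, with density $\rho_{\rm v}$ and pressure $P_{\rm v}$. The total vacuum energy $V$ is counted in this sector. It contributes $V$ to $\rho_{\rm v}$ and $-V$ to $P_{\rm v}$.

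We first show why the Lagrangian of Ref. [2] must be extended. After the transition it has the form $K(X,\varphi)+\lambda Y(X,\varphi)-V$. On a regular branch of the constraint $Y=0$ one has $\dot\varphi=\mu(\varphi)>0$. Hence $K$ is a function of time that is fixed, up to a time translation, independently of $V$. Once other pressures have decayed, the flat Friedmann equations give $2\dot H+3H^2=V-K(t)$. If $H\to H_\infty$, averaging over time yields

$$
3H_\infty^2=V-\lim_{t\to\infty}\frac1t\int_0^tK\,dt' . \tag{2.1}
$$

*For any fixed $K$ and $Y$, a change of $V$ therefore changes $3H_\infty^2$ by the same amount.* The pressure must be allowed to respond to the geometry.

Our hypotheses are the following:

- the dark fluid is described by a field $\varphi$ and a multiplier $\lambda$;
- the surfaces of constant $\varphi$, called leaves, are compact, connected and orientable, without boundary and of arbitrary size;
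- the pressure depends on two scalars $\sigma>0$ and $\psi$, which two-form multipliers $B_\sigma$ and $B_\psi$ make uniform on each leaf;
- visible fields couple only to the metric.

With $S_{\rm EH}$ the Einstein–Hilbert action and $\dot q\equiv\nabla^\alpha\varphi\nabla_\alpha q$, we take

$$
S=S_{\rm EH}+S_{\rm v}+\int\Big[K+\lambda\Big(X-\frac12\Big)\Big]\sqrt{-g}\,d^4x+\int\big(B_\sigma\wedge d\sigma+B_\psi\wedge d\psi\big)\wedge d\varphi , \tag{2.2}
$$

$$
K=\beta\left[\frac{(1-\dot\sigma)^2}{3\sigma^2}-U(\omega)\right]-\psi-\sigma\dot\psi ,\qquad \omega\equiv\frac1\sigma,\qquad\beta\equiv1+Z . \tag{2.3}
$$

The potential enters through $F(\omega)\equiv\omega U'(\omega)$. We require $F$ to be locally Lipschitz and strictly increasing, with a zero at some $\omega_*>0$. For $\omega>\omega_*$ it is smooth, with $F'>0$, and $F\simeq4\omega^2/25$ at large $\omega$. The simplest example is

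$$
F_0=\frac4{25}\left(\omega^2-\omega_*^2\right), \tag{2.4}
$$

and a second one is given in Sec. VI. We define $H_*\equiv\omega_*/3$ and $\rho_*\equiv3H_*^2$. No parameter of the dark action depends on $V$.

Several ingredients are borrowed. The fluid is that of Lim, Sawicki and Vikman [3]. A field that enters linearly and absorbs $V$ occurs in unimodular gravity [17] and in Refs. [9,10,13]. Metric-independent form terms are used in local sequestering [14]. Variables that are uniform on leaves occur in projectable theories [15,18], and a global variable that regulates a pressure recalls Andersen's barostat [19]. The new ingredient is the square bracket in Eq. (2.3).

The variations are carried out in Appendix A. The multipliers impose $X=1/2$, $\sigma=\sigma(\varphi)$ and $\psi=\psi(\varphi)$. Thus $v_\alpha=\nabla_\alpha\varphi$ is geodesic and $t=\varphi$ is its proper time. Einstein's equations hold with the additional source

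$$
T_{\alpha\beta}=h\,v_\alpha v_\beta-Pg_{\alpha\beta},\qquad P=K,\qquad h\equiv\rho+P=\lambda+2\dot\sigma K_{\dot\sigma}+2\dot\psi K_{\dot\psi}, \tag{2.5}
$$

where subscripts on $K$ denote partial derivatives. This is dust with a pressure $P(t)$.

Let $\mathcal V(t)$ be the volume of a leaf and $\langle\cdot\rangle$ the volume average over it. Let $\Theta=\nabla_\alpha v^\alpha$ and $\theta=\langle\Theta\rangle=\dot{\mathcal V}/\mathcal V$. The equations for $\psi$ and $\sigma$ reduce to

$$
\dot\sigma+\theta\sigma=1,\qquad\text{that is,}\qquad\dot\omega=\omega(\theta-\omega), \tag{2.6}
$$

$$
\dot\Psi=\beta\omega F,\qquad\Psi\equiv\psi-\tfrac23\beta\theta\omega . \tag{2.7}
$$

By Eq. (2.6), $\mathcal T\equiv\sigma\mathcal V$ obeys $\dot{\mathcal T}=\mathcal V$, so it measures the elapsed four-volume. The fields are never all constant, which places the model outside Weinberg's no-go theorem [1].

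## III. ENTHALPY BALANCE OF DUST WITH PRESSURE

We now eliminate $\psi$ and $\lambda$ without assuming any symmetry. Inserting Eqs. (2.6) and (2.7) into Eq. (2.3) gives

$$
P=-\beta\left(\tfrac23\dot\theta+\tfrac13\theta^2+U+F\right)-\Psi . \tag{3.1}
$$

Define $\rho_g\equiv\beta(\theta^2/3+U)+\Psi$. Since $\dot U=F(\theta-\omega)$, we have

$$
\dot\rho_g=\beta\theta\left(\tfrac23\dot\theta+F\right)=-\theta(\rho_g+P).
$$

The fluid obeys $\dot\rho+\Theta(\rho+P)=0$, and $P$ is uniform on each leaf. Both $\mathcal V\langle\rho\rangle$ and $\mathcal V\rho_g$ therefore have derivative $-P\dot{\mathcal V}$. Their difference is a constant $M$, and

$$
\langle h\rangle=\frac M{\mathcal V}-\beta\left(\tfrac23\dot\theta+F\right). \tag{3.2}
$$

The constant $M$ is the conserved mass of the dust. We take $M\geq0$.

Let $\Sigma^2=\Sigma_{ij}\Sigma^{ij}$ be the squared shear of the leaves and $\mathcal R$ their scalar curvature. In the frame of $v^\alpha$, the Hamiltonian constraint and the Raychaudhuri equation read

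$$
\tfrac13\Theta^2-\tfrac12\Sigma^2+\tfrac12\mathcal R=\rho_{\rm tot},\qquad
\dot\Theta=-\tfrac13\Theta^2-\Sigma^2-\tfrac12(\rho_{\rm tot}+3P_{\rm tot}).
$$

We average them as in Ref. [20], using $\dot\theta=\langle\dot\Theta\rangle+\langle(\Theta-\theta)^2\rangle$. This gives

$$
-\tfrac23\dot\theta=\langle h\rangle+\langle\rho_{\rm v}+P_{\rm v}\rangle+\mathcal G,\qquad
\mathcal G\equiv\left\langle\Sigma^2-\tfrac13\mathcal R-\tfrac23(\Theta-\theta)^2\right\rangle . \tag{3.3}
$$

Combining Eqs. (3.2) and (3.3), *every solution obeys*

$$
\boxed{\;\tfrac23Z\,\dot\theta+(1+Z)F(\omega)=W\;},\qquad W\equiv\frac M{\mathcal V}+\langle\rho_{\rm v}+P_{\rm v}\rangle+\mathcal G . \tag{3.4}
$$

The vacuum energy has no enthalpy, so it does not appear in $W$.

This alone would not be enough. For $Z=-1$ one obtains the unimodular equation $-\frac23\dot\theta=W$, whose integration constant is an arbitrary cosmological constant. The role of the square bracket in Eq. (2.3) is to remove that freedom. It changes the kinetic term of the total volume from the Einstein value $-\theta^2/3$ to $Z\theta^2/3$. We shall see that the integration constant is then absent for $Z=0$, while its effect decays for $Z>0$.

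From now on the background is a flat Friedmann universe with toroidal leaves, so $\theta=3H$ and $\mathcal G=0$. In this case the reduction can be reversed. Given a solution of Eqs. (2.6) and (3.4) and of the visible equations, set

$$
\Psi=-\rho_{\rm v}-\frac M{\mathcal V}-\tfrac13Z\theta^2-\beta U . \tag{3.5}
$$

Then $\dot\Psi=\theta W-\frac23Z\theta\dot\theta-\beta F(\theta-\omega)=\beta\omega F$, which is Eq. (2.7). Take $B_\sigma=B_\psi=0$ and choose $\lambda$ so that $\rho=\rho_g+M/\mathcal V$. Equation (3.5) becomes the first Friedmann equation, and Eq. (3.4) becomes the second.

*Equations (2.6) and (3.4), with the visible equations, therefore give all flat Friedmann solutions. The set of expansion histories is the same for every $V$.*

## IV. SMALL PERTURBATIONS AND THE SOUND SPEED

Consider a linear mode with nonzero wave vector, in the synchronous gauge $\varphi=t$. The multipliers force $\delta\sigma=\delta\psi=0$. This is consistent with Eqs. (2.6) and (2.7), because the leaf average of the mode vanishes. By Eq. (2.5), the fluid has no pressure perturbation, momentum density or anisotropic stress in this gauge. Its only equation is

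$$
\delta\dot\rho+3H\,\delta\rho+h\,\delta\Theta=0 . \tag{4.1}
$$

*The sound speed therefore vanishes for all $Z$, $F$ and $V$.* The fluid has no gradient instability, and Eq. (4.1) remains regular when $h$ crosses zero. The tensor modes and the local Newton constant are those of general relativity.

These are the perturbations of the fluid of Ref. [3], which are not ghostlike when $h>0$. Whenever $P$ is constant, Eq. (2.5) is the sum of cold DM and a cosmological constant. The linear perturbations then coincide with those of $\Lambda$CDM.

## V. CANCELLATION OF THE QUANTUM VACUUM ENERGY

We write $\rho_{\rm b}$ and $\rho_{\rm r}$ for the baryon and radiation densities, and $\rho_{\rm m}\equiv\rho_{\rm b}+M/\mathcal V$. The cancellation is instantaneous for $Z=0$ and takes place by relaxation for $Z>0$.

### 1. The case $Z=0$

Equation (3.4) is now the constraint $F(\omega)=W$. For $W>0$ it fixes a unique $\omega>\omega_*$. Suppose that the matter evolves adiabatically, with $\gamma\equiv-d\ln W/d\ln\mathcal V\geq0$. Differentiating the constraint and using Eq. (2.6) gives $\omega F'(\theta-\omega)=-\gamma\theta F$. Hence

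$$
3H=\frac{\omega}{1+\gamma F/(\omega F')},\qquad\omega=F^{-1}(W). \tag{5.1}
$$

For the potential (2.4) this reads

$$
3H^2=\frac{\left(\rho_*+\frac{25}{12}W\right)^3}{\left[\rho_*+\frac{25}{24}(2+\gamma)W\right]^2}. \tag{5.2}
$$

For $W\gg\rho_*$ we obtain $3H^2=25W/[3(2+\gamma)^2]$. Radiation has $\gamma=4/3$ and $W=4\rho_{\rm r}/3$, which gives the standard law $3H^2=\rho_{\rm r}$. This is the reason for the coefficient $4/25$. Dust gives $3H^2=25\rho_{\rm m}/27$, and $H\to H_*$ as $W\to0$.

Now let a transition lower the vacuum energy from $V_{\rm BT}$ to $V_{\rm AT}$. We describe it by an arbitrary smooth release rate $Q(t)=-\dot V\geq0$ of finite duration, which heats the radiation:

$$
\dot\rho_{\rm r}=Q-\tfrac43\theta\rho_{\rm r},\qquad\dot\rho_{\rm m}=-\theta\rho_{\rm m}. \tag{5.3}
$$

We assume $\rho_{\rm r}>0$ initially. Differentiating $F=\rho_{\rm m}+\frac43\rho_{\rm r}$ closes the system:

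$$
\theta=\frac{\omega^2F'+\frac43Q}{\omega F'+\rho_{\rm m}+\frac{16}9\rho_{\rm r}},\qquad\text{so}\qquad0<\theta\leq\omega+\frac{3Q}{4\rho_{\rm r}} . \tag{5.4}
$$

It follows that $-\frac43\omega\rho_{\rm r}\leq\dot\rho_{\rm r}\leq Q$, while $\rho_{\rm m}$ does not increase. The upper bound keeps $W$ and $\omega$ bounded. The lower bound then keeps $\rho_{\rm r}$ away from zero on finite intervals, so $\theta$ is bounded too. The solution thus extends through the transition. Once $Q$ vanishes, Eq. (5.4) is again Eq. (5.1).

*For any $V_{\rm BT}\geq V_{\rm AT}$ and any such $Q$, every solution expands throughout the transition and obeys the same law (5.1) before and after it.* The mass $M$ is unchanged, so the released energy does not overproduce DM.

### 2. The case $Z>0$

Loops of visible fields generate a functional of the metric alone. Its two leading terms shift $V$ and the Planck mass. The first shift is absorbed by $\psi$. The second rescales $1+Z$ and leaves $\omega_*$ unchanged. We must therefore check that the cancellation survives on an open range of $Z$.

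Consider any homogeneous visible sector with $\rho_{\rm v}+P_{\rm v}\geq0$ and $\rho_{\rm v}$ bounded below. We assume that its equations can be continued as long as $\rho_{\rm v}$ and $H$ stay bounded. This covers dust, radiation, the transition (5.3), and canonical scalars with smooth potentials bounded below. Put $u=\theta-\omega$ and

$$
E=\tfrac13Zu^2+\beta U(\omega)+\rho_{\rm v}+\frac M{\mathcal V}. \tag{5.5}
$$

Equations (2.6) and (3.4), with energy conservation, give

$$
\dot E=\tfrac23Zu(\dot\theta-\omega u)+\beta Fu-\theta W=-\omega\left(W+\tfrac23Zu^2\right)\leq0 . \tag{5.6}
$$

Since $U'=F/\omega$, the potential tends to $+\infty$ both as $\omega\to0$ and as $\omega\to\infty$. Every term of $E$ is bounded below. Therefore $u$ and $\rho_{\rm v}$ are bounded, and $\omega$ stays in a compact subset of $(0,\infty)$. The solution exists for all future times, and Eq. (5.6) shows that $W$ and $u^2$ are integrable.

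Next,

$$
\dot u=\frac{3}{2Z}\left(W-\beta F\right)-\omega u \tag{5.7}
$$

is the sum of an integrable function and a bounded one. So $u$ is uniformly continuous, and being square integrable it tends to zero. Integrating Eq. (5.7) over $[t,t+1]$ then gives $\int_t^{t+1}F\,dt'\to0$. Because $\dot\omega=\omega u\to0$, this implies $F(\omega(t))\to0$. Thus $\omega\to\omega_*$, and

$$
\lim_{t\to\infty}H=H_* . \tag{5.8}
$$

*For every $Z>0$, every $V$ of either sign, and all initial values of $H$ and $\omega>0$, the universe is nonsingular to the future and its Hubble rate tends to $H_*$.* Initially contracting universes are included.

It remains to show that matter is not screened. At early times $\omega_*$ is negligible, so we take $F=4\omega^2/25$. Let one component dominate, with density $\rho_\gamma\propto\mathcal V^{-\gamma}$ and $W=\gamma\rho_\gamma$, where $0<\gamma\leq4/3$. In the time $s=\ln\mathcal T$ we have $\mathcal V=e^s\omega$ and $\theta=\omega+\omega_s$. Equation (3.4) becomes

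$$
\omega_{ss}+\omega_s+\frac{6\beta}{25Z}\,\omega=C\,e^{-\gamma s}\omega^{-\gamma-1},\qquad C>0 .
$$

Define

$$
\alpha=\frac{\gamma}{2+\gamma},\qquad\kappa=\frac{6\beta}{25Z}-\alpha(1-\alpha).
$$

Here $\kappa>0$, because $\alpha(1-\alpha)\leq6/25$. The substitution $\omega=(C/\kappa)^{1/(2+\gamma)}e^{-\alpha s}x$ gives

$$
x_{ss}+(1-2\alpha)x_s+\kappa\left(x-x^{-\gamma-1}\right)=0 . \tag{5.9}
$$

This is a particle with positive friction in the potential $\kappa(x^2/2+x^{-\gamma}/\gamma)$. The potential diverges at $0$ and $\infty$, and its only critical point is $x=1$. By LaSalle's invariance principle, every solution has $x\to1$ and $x_s\to0$. Then $\theta/\omega\to1-\alpha$ and $W/\omega^2\to2Z\kappa/3$, so

$$
\frac{3H^2}{\rho_\gamma}\to\frac{25\gamma}{3(1+Z)(2+\gamma)^2-25Z\gamma}=
\begin{cases}1&\text{for radiation},\\[2pt] \dfrac{25}{27+2Z}&\text{for dust}.\end{cases} \tag{5.10}
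$$

*In each single-component era, all solutions approach the usual power law, and the radiation era has the standard normalization for every $Z$.* Linearizing Eq. (5.9) shows that deviations decay with the scale factor as $a^{-3/4}$ for dust, and as $a^{-1/2}$ for radiation if $Z<80$.

## VI. EXPANSION HISTORY AND AMOUNT OF DM

The cancellation does not depend on the shape of $F$. We now use this freedom to recover the constant pressure of Ref. [2]. For $\omega>\omega_*$ define $F_\Lambda$ through a parameter $\tau>0$:

$$
\omega=\frac{\omega_*\sinh^2\tau}{\sinh\tau\cosh\tau-\tau},\qquad F_\Lambda=\frac{27}{25}\,\frac{\rho_*}{\sinh^2\tau}. \tag{6.1}
$$

For $\omega\leq\omega_*$ set $F_\Lambda=F_0$. The only parameter is again $\omega_*$. Differentiation gives

$$
\frac{F_\Lambda}{\omega F_\Lambda'}=\frac{\eta}{3-\eta},\qquad
\eta\equiv3\left(1-\frac{\omega_*\coth\tau}{\omega}\right)=\frac{3(\tau\cosh\tau-\sinh\tau)}{\sinh^3\tau}. \tag{6.2}
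$$

Appendix B shows that $0<\eta\leq1$, so $F_\Lambda'>0$. As $\tau\to0$ we have $\omega\simeq3\omega_*/(2\tau)$ and $F_\Lambda\simeq4\omega^2/25$. As $\tau\to\infty$ we have $\omega\to\omega_*$ and $F_\Lambda\to0$. Thus $F_\Lambda$ meets the requirements of Sec. II.

Take $Z=0$, with separately conserved dust and radiation. Define

$$
\hat\rho_{\rm m}=\frac{25}{27}\rho_{\rm m},\qquad\epsilon=\frac{4\rho_{\rm r}}{3W}\in[0,1],
$$

so that $\gamma=1+\epsilon/3$. The constraint $F_\Lambda=W$ fixes $\tau$ through $\rho_*\coth^2\tau=\rho_*+25W/27$. Equations (5.1) and (6.2) then give

$$
\boxed{\;3H^2=\frac{\rho_*+\hat\rho_{\rm m}+\frac{100}{81}\rho_{\rm r}}{(1+\epsilon\eta/9)^2}\;}. \tag{6.3}
$$

Without radiation, Eq. (6.3) and Einstein's equations yield

$$
3H^2=\rho_*+\hat\rho_{\rm m},\qquad K=V-\rho_*,\qquad h=\hat\rho_{\rm m}-\rho_{\rm b}. \tag{6.4}
$$

*The equality between $K$ and the vacuum energy, up to a small constant negative pressure, was assumed in Ref. [2]. Here it holds on every such solution and for every $V$.* The density that clusters, $h+\rho_{\rm b}$, is the same $\hat\rho_{\rm m}$ that drives the expansion. The factor $25/27$ therefore only changes the relation between the observed DM density and the constant $M$.

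The $\Lambda$CDM history is also an exact solution for $Z>0$. Take $\tau=\omega_*t/2$ and $\mathcal V\propto\sinh^2\tau$. Then Eq. (6.1) solves Eq. (2.6), and Eq. (3.4) reduces to $\rho_*/\sinh^2\tau=25\rho_{\rm m}/(27+2Z)$.

We return to $Z=0$ and restore radiation. Compare Eq. (6.3) with the $\Lambda$CDM rate, $3H_\Lambda^2=\rho_*+\hat\rho_{\rm m}+\rho_{\rm r}$. Let $\nu$ be the value of $\rho_{\rm r}/\hat\rho_{\rm m}$ when $\hat\rho_{\rm m}=\rho_*$. In Appendix B we prove that, for all values of the scale factor,

$$
1\leq\frac{H_\Lambda}{H}\leq1.00417\left(1+\frac{2\nu}{27}\right). \tag{6.5}
$$

The *Planck* values used in Ref. [2] are $\Omega_{\rm m}=0.3089$, $\Omega_\Lambda=0.6911$ and $\Omega_{\rm r}=9.16\times10^{-5}$ [21]. They give $\nu=\Omega_{\rm r}\Omega_\Lambda^{1/3}\Omega_{\rm m}^{-4/3}<3.9\times10^{-4}$. *The Hubble rate is then within $0.42\%$ of $\Lambda$CDM at every redshift, past or future, whatever the value of $V$.*

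Finally we compute the clustering density at early times, in the limit $\rho_*/W\to0$. There $\eta=1$ and $3H^2=75W/(9+\epsilon)^2$. Einstein's equations give $h+\rho_{\rm b}+\epsilon W=-d(3H^2)/d\ln\mathcal V$. Using $d\epsilon/d\ln\mathcal V=-\epsilon(1-\epsilon)/3$ and $\rho_{\rm m}=(1-\epsilon)W$, we find

$$
\frac{h+\rho_{\rm b}}{\rho_{\rm m}}=\frac{675+196\epsilon+28\epsilon^2+\epsilon^3}{(9+\epsilon)^3}
=\frac9{10}+\frac{(1-\epsilon)(189-38\epsilon-\epsilon^2)}{10(9+\epsilon)^3}. \tag{6.6}
$$

The ratio is never below $9/10$. It equals $9/10$ in the radiation era and $25/27$ in the matter era. Thus $h>0$ both in this regime and in that of Eq. (6.4), provided $\rho_{\rm b}<0.9\rho_{\rm m}$. The observed baryon fraction satisfies this condition easily.

## VII. PREDICTIONS OF THE MODEL

For $Z=0$ and $F=F_\Lambda$, the background has as many adjustable parameters as flat $\Lambda$CDM. Its predictions are the following.

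- The DM sound speed vanishes, and gravitational waves travel at the speed of light.
- When radiation is negligible, the background and the linear growth are those of $\Lambda$CDM.
- Near matter–radiation equality, $H$ lies about $0.4\%$ below the $\Lambda$CDM value.
- Across equality, the comoving clustering mass grows by the factor $250/243$, about $2.9\%$.
- For a dominant adiabatic plasma with sound speed $c_s$ and no chemical potential, $\gamma=1+c_s^2$ and $3H^2=25W/[3(3+c_s^2)^2]$. The expansion therefore departs from the standard one near mass thresholds, which Eq. (6.5) does not cover.

The last three predictions can be tested with the microwave background and with nucleosynthesis. We have not performed such a fit.

There is also a cost. In the radiation era the cancellation means $\rho\simeq-V$, up to terms of the order of $\rho_{\rm m}$ and $\rho_*$. Across a transition, energy conservation then gives

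$$
\int\theta h\,dt\simeq-(V_{\rm BT}-V_{\rm AT}). \tag{7.1}
$$

So $h$ must be negative for a while. The same is true of any separately conserved source that cancels $V$ on both sides of a transition in an expanding Einstein universe. Negative $h$ can also occur near mass thresholds, and during the transients of the case $Z>0$. Linear perturbations remain regular, as shown in Sec. IV, but they are ghostlike in these intervals [3]. We have not established quantum stability there.

## VIII. FINAL REMARKS AND PERSPECTIVES

We have shown that dust with pressure can cancel an arbitrary vacuum energy without any parameter being matched to it. For $Z=0$ the cancellation holds on every flat Friedmann solution and on both sides of a transition. For $Z>0$ it follows from a global attractor, and the radiation and matter eras survive. With $Z=0$ and the potential (6.1), the constant negative pressure of Ref. [2] is recovered exactly, and the history including radiation obeys the bound (6.5).

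Several questions remain. The scale $H_*$ is insensitive to vacuum loops of visible fields, but its value is not predicted, so the coincidence problem is not solved. The coefficient $4/25$ and the shape (6.1) were chosen to match the known expansion history, although the cancellation needs neither. The DM abundance is an integration constant, and the mass estimate of Ref. [2] has no counterpart here.

The pressure responds instantaneously to averages over a leaf, although never to the future. Like other irrotational dust, the fluid can form caustics [3], and our equations apply only while $\varphi$ is smooth. We have also neglected higher-curvature terms and loops of gravitons and dark fields. These effects, together with a comparison of Eqs. (6.3) and (6.6) with data, are the natural next steps.

## APPENDIX A: DERIVATION OF THE FIELD EQUATIONS

Varying $\lambda$ gives $X=1/2$. For $q=\sigma,\psi$, varying $B_q$ gives $dq\wedge d\varphi=0$. The leaves are connected, so $q=q(\varphi)$ and $\nabla_\alpha q=\dot q\,v_\alpha$.

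The last integral in Eq. (2.2) does not contain the metric. Hence

$$
T_{\alpha\beta}=\lambda v_\alpha v_\beta+2\sum_qK_{\dot q}\,v_{(\alpha}\nabla_{\beta)}q-Kg_{\alpha\beta},
$$

which is Eq. (2.5).

Varying $q$ gives

$$
\left[K_q-\nabla_\alpha(K_{\dot q}v^\alpha)\right]\sqrt{-g}\,d^4x=dB_q\wedge d\varphi . \tag{A1}
$$

This says that the bracket, multiplied by the volume form of a leaf, is exact on that leaf. On a closed, connected, orientable manifold, a top form is exact if and only if its integral vanishes. So Eq. (A1) can be solved for $B_q$ precisely when

$$
K_q=\left(\frac d{dt}+\theta\right)K_{\dot q}. \tag{A2}
$$

For $q=\psi$ we have $K_\psi=-1$ and $K_{\dot\psi}=-\sigma$, which gives Eq. (2.6). For $q=\sigma$, using $(1-\dot\sigma)/\sigma=\theta$, we have

$$
K_\sigma=-\tfrac23\beta\theta^2\omega+\beta\omega F-\dot\psi,\qquad K_{\dot\sigma}=-\tfrac23\beta\theta\omega ,
$$

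and Eq. (A2) becomes Eq. (2.7).

The dark action is diffeomorphism invariant and $\nabla_\alpha\varphi\neq0$. Once the other dark equations hold, the equation for $\varphi$ is therefore equivalent to $\nabla^\alpha T_{\alpha\beta}=0$. This follows from Einstein's equations and the conservation of visible matter, so it adds no condition.

## APPENDIX B: PROOF OF THE BOUND IN SEC. VI

The three functions

$$
\frac{\sinh^3\tau}{3\cosh^2\tau},\qquad\tau\cosh\tau-\sinh\tau,\qquad\frac{\sinh^3\tau}3
$$

vanish at $\tau=0$. The derivative of the first is at most $\sinh\tau\tanh\tau$. The other two derivatives are $\tau\sinh\tau$ and $\sinh^2\tau\cosh\tau$. Since $\tanh\tau\leq\tau\leq\sinh\tau\cosh\tau$, the functions are in increasing order, and

$$
\frac1{\cosh^2\tau}\leq\eta\leq1 . \tag{B1}
$$

Put $y=\epsilon/\cosh^2\tau$ and $D=\epsilon\tanh^2\tau$. Then $y\leq\epsilon\eta\leq y+D$. From $W=F_\Lambda$ we have $\rho_{\rm r}=\frac{81}{100}\epsilon\rho_*/\sinh^2\tau$, so

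$$
3H_\Lambda^2=\rho_*\coth^2\tau-\tfrac{19}{81}\rho_{\rm r}=\rho_*\coth^2\tau\left(1-\tfrac{19}{100}y\right).
$$

Dividing by Eq. (6.3) gives

$$
J(y)\leq\frac{H_\Lambda^2}{H^2}\leq J(y)\left(1+\frac D9\right)^2,\qquad J(y)\equiv\left(1-\frac{19y}{100}\right)\left(1+\frac y9\right)^2 . \tag{B2}
$$

The function $\ln J$ is concave on $[0,1]$, and $J(0)=J(1)=1$. Its maximum is at $y=29/57$. Therefore

$$
1\leq J\leq\frac{271}{300}\left(\frac{542}{513}\right)^2<1.00417^2 . \tag{B3}
$$

Finally, let $\zeta=\hat\rho_{\rm m}/\rho_*$, so that $\rho_{\rm r}/\hat\rho_{\rm m}=\nu\zeta^{1/3}$. We have $\epsilon\leq\frac{100}{81}\nu\zeta^{1/3}$ and $\tanh^2\tau\leq1/(1+\zeta)$. The function $\zeta^{1/3}/(1+\zeta)$ is largest at $\zeta=1/2$, where it is below $0.53$. Hence $D\leq2\nu/3$, and Eqs. (B2) and (B3) give Eq. (6.5).
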